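\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cpm}{c\phi_m}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\spmatrix}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Ramanujan congruences for Frobenius partitions]{Ramanujan congruences for generalized Frobenius partitions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahlgren and Castillo determined the Ramanujan congruences for the generalized Frobenius partition functions with $5$, $7$ and $11$ colors. Their proof constructs bases of spaces of cusp forms and examines about 14,000 linear systems by computer. We give a proof which can be checked by hand. The generating function has gaps in its expansion at the cusp zero, and Sturm's bound turns these gaps into one three-term relation which the modulus of a congruence must satisfy. It then remains to factor ten small integers.
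\end{abstract}

\maketitle

\section{Introduction}

In his 1984 memoir \cite{Andrews}, Andrews attached to each positive integer $m$ a function $\cpm(n)$ which counts Frobenius symbols whose entries come in $m$ colors (see Section~\ref{sec:background}). The first of these is the partition function $p(n)$, and the others share much of its modular and arithmetic behavior; an account is given by Chan, Wang and Yang \cite{CWY}. This paper concerns congruences
\begin{equation}\label{eq:cong}
\cpm(\ell n+\beta)\equiv 0\pmod \ell\qquad\text{for all $n\geq 0$},
\end{equation}
where $\ell$ is prime and $0\leq\beta<\ell$.

For $m=1$, Ramanujan showed that \eqref{eq:cong} holds when $\ell\in\{5,7,11\}$ and $24\beta\equiv1\pmod\ell$. By the results of Kiming and Olsson \cite{KO} and of Ahlgren and Boylan \cite{AB}, it holds in no other case. For $m\in\{5,7,11\}$, Kolitsch \cite{Kol1,Kol2} found the identity
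\begin{equation}\label{eq:kolitsch}
\cpm(n)=p\left(\frac nm\right)+m\,p\left(mn-\frac{m^2-1}{24}\right),
\end{equation}
in which $p(x)=0$ unless $x$ is a non-negative integer. As observed by Ahlgren, Andersen and Dicks \cite{AAD}, Ramanujan's congruences therefore give two congruences for each of these three functions. Ahlgren and Castillo \cite[Theorem~1.1]{AC} proved that this list is complete. We give a new proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $m\in\{5,7,11\}$ and let $\ell$ be a prime different from $m$. Then \eqref{eq:cong} holds if and only if $\ell\in\{5,7,11\}$ and $24\beta\equiv m\pmod\ell$. When $\ell=m$, it holds if and only if $\beta\neq0$.
\end{theorem}

\begin{remark}
The congruences with $\ell=m$ are well known and are visible in \eqref{eq:kolitsch}. They are not listed in \cite[Theorem~1.1]{AC}, which must be read with $\ell\neq m$. The arguments there are written for $\ell>m$; here we treat every prime.
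\end{remark}

The proof in \cite{AC} shows that a congruence forces a certain derivative of the generating function to have small weight modulo $\ell$. That derivative is then expanded in a basis built separately for each $m$. Its coefficients are known only up to Legendre symbols, so $256$, $576$ and $13{,}312$ sign patterns have to be tested for $m=5$, $7$ and $11$.

The closest work since then is that of Chen \cite{Chen}, who studies a family of $\lfloor m/2\rfloor+1$ functions containing $\cpm$. For every $m$ and $\ell\nmid 6m$ he determines when the whole family satisfies congruences of the type with $24\beta\equiv m\pmod \ell$. He uses the heat operator on a module of Jacobi forms built from the Weierstrass function. For prime $m$ he also sketches, using the transformation formulas of \cite{CZ} and a theorem of Raum, why such a congruence for one member passes to the whole family. This gives a second approach to the case $m=11$, $24\beta\equiv 11\pmod\ell$. For $m=5$ and $m=7$ he relies on the theorem of \cite{AC}, and he does not treat the other residues $\beta$.

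Our proof works with a single theta series, and needs no bases, no Jacobi forms and no machine computation. The main observation is that, at the cusp zero, only two terms of this series precede the one with exponent $(m-2)/m$, and that differentiation does not fill the gaps. Two obvious modular forms suffice to cancel those two terms from the derivative of small weight. What is left has too many zeros, and so vanishes modulo $\ell$. The next coefficient then gives a relation with at most two unknown signs.

Several ingredients are due to others. The theta-cycle argument in Proposition~\ref{prop:low} is that of \cite{KO} and \cite{AB}. It was applied to $\cpm$ in \cite[Propositions~3.1 and~3.2]{AC}, and we arrange its second half as in \cite[Theorem~2.4]{Chen}. The differential congruence reached in the proof of Proposition~\ref{prop:three} is equivalent to the one in \cite[Theorem~2.4]{Chen}, and Chen draws three-term relations from it for $m=4$ and $6$. He also reports an earlier derivation of it, one member of the family at a time, which used his transformation formulas with Zhu. What we add is its direct derivation from \eqref{eq:cong} by counting zeros, and its use for all three values of $m$.

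Section~\ref{sec:background} collects the standard facts which we need. In Section~\ref{sec:classify} we prove the three-term relation, and in Sections~\ref{sec:5}--\ref{sec:11} we apply it to the primes $\ell>m$. The last section disposes of the primes $\ell\leq m$.

\section{Background}\label{sec:background}

The number $\cpm(n)$ counts the two-rowed arrays in which each row is a set of $r$ elements taken from $m$ colored copies of the non-negative integers, and in which $r$ and all of the entries sum to $n$. In this section and the next, $m\geq5$ and $\ell\geq 5$ are distinct primes, and
\[
\kappa:=\frac{m-1}2,\qquad \nu:=\frac{\ell+3}2,\qquad q:=e^{2\pi iz}.
\]
Let $L$ be the lattice of vectors in $\Z^m$ whose coordinates sum to zero. Andrews' formula \cite[Theorem~5.2]{Andrews} states that
\begin{equation}\label{eq:fdef}
f:=\sum_{x\in L}q^{|x|^2/2}=\prod_{n\geq1}(1-q^n)^m\sum_{n\geq0}\cpm(n)q^n.
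\end{equation}
This theta series is a modular form of weight $\kappa$ on $\Gamma_0(m)$ with character $\left(\frac{\bullet}{m}\right)$ \cite[Theorem~2.1]{CWY}.

Let $M_k$ denote the holomorphic modular forms of weight $k$ on $\Gamma_1(m)$ with rational, $\ell$-integral Fourier coefficients. For $g\in M_k$ and $\gamma=\spmatrix abcd\in\SL_2(\Z)$ put $g|\gamma:=(cz+d)^{-k}g(\gamma z)$. Let $\OO$ be the localization of $\Z[e^{2\pi i/m}]$ at a prime above $\ell$, so that $\OO/\ell\OO$ is a field. Congruences between series are always taken modulo $\ell$. The $q$-expansion principle \cite[VII, Corollaire~3.12]{DR} says that for $g\in M_k$ and $\gamma\in\SL_2(\Z)$ we have $g|\gamma\in\OO[\![q^{1/m}]\!]$ and
\begin{equation}\label{eq:qexp}
g\equiv0\iff g|\gamma\equiv0.
\end{equation}
We need Sturm's bound \cite{Sturm} only in level one: if a form of weight $k$ on $\SL_2(\Z)$ with coefficients in $\OO$ vanishes modulo $\ell$ to order greater than $k/12$, then it is zero modulo $\ell$.

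Let $E_k=1+O(q)$ be the usual Eisenstein series, and recall that $E_{\ell-1}\equiv1$ and $E_{\ell+1}\equiv E_2$. With $\theta:=q\frac d{dq}$, the Ramanujan--Serre derivative
\[
\partial_k:=24\theta-2kE_2
\]
maps $M_k$ to $M_{k+2}$ and commutes with $g\mapsto g|\gamma$. We will iterate the operator
\begin{equation}\label{eq:Ddef}
D:=24\theta-mE_2=\partial_k+(2k-m)E_2.
\end{equation}
Since $24\theta\log\prod(1-q^n)=E_2-1$, we find from \eqref{eq:fdef} that
\begin{equation}\label{eq:Df}
D^if=\prod_{n\geq1}(1-q^n)^m\sum_{n\geq0}(24n-m)^i\,\cpm(n)q^n.
\end{equation}

Let $\Mt_k\subseteq\F_\ell[\![q]\!]$ be the space of $q$-expansions of modular forms modulo $\ell$ of weight $k$ on $\Gamma_1(m)$, in the sense of Katz. It is zero for $k<0$, and it is the reduction of $M_k$ for $k\geq2$. The filtration $w(g)$ of a non-zero element $g$ of one of these spaces is the least $k$ with $g\in\Mt_k$. The following facts are standard; see \cite{Katz} and \cite[\S\S2, 4]{Gross}.

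\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item We have $\Mt_k\subseteq\Mt_{k+\ell-1}$, and the ring $\sum_k\Mt_k$ is graded by the class of $k$ modulo $\ell-1$. In particular, $w(g)\equiv k\pmod{\ell-1}$ if $0\neq g\in\Mt_k$.
\item If $0\neq g\in\Mt_k$, then $w(E_2g)=w(g)+\ell+1$.
\end{enumerate}
\end{lemma}

For the second part, recall that a form of weight $k$ has filtration less than $k$ exactly when it is divisible by the Hasse invariant $E_{\ell-1}$, and that $E_{\ell+1}$ and $E_{\ell-1}$ have no common zero modulo $\ell$ \cite[Theorem~2]{SwD}.

The next lemma restates for $D$ two familiar properties of $\theta$ (compare \cite[Lemmas~2.1 and~2.2]{AC}).

\begin{lemma}\label{lem:D}
\leavevmode
\begin{enumerate}
\item For each $i\geq0$ there is a form $f_i\in M_{\kappa+i(\ell+1)}$ such that $f_i|\gamma\equiv D^i(f|\gamma)$ for all $\gamma\in\SL_2(\Z)$.
\item If $w(g)=k\geq2$ and $\ell\nmid 2k-m$, then $w(Dg)=k+\ell+1$.
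\end{enumerate}
\end{lemma}

\begin{proof}
The operator $E_{\ell-1}\partial_k+(2k-m)E_{\ell+1}$ maps $M_k$ to $M_{k+\ell+1}$, commutes with $\SL_2(\Z)$, and agrees with $D$ modulo $\ell$. Applying these operators successively to $f$ proves (1). For (2), use \eqref{eq:Ddef}: the term $\partial_kg$ lies in $\Mt_{k+2}$, while $(2k-m)E_2g$ has filtration $k+\ell+1$.
\end{proof}

\section{Classifying congruences for $\cpm$}\label{sec:classify}

Two propositions describe the consequences of a congruence. The first determines $\beta$ and produces a form of small weight.

\begin{proposition}\label{prop:low}
Suppose that $m<2\ell-1$ and that \eqref{eq:cong} holds. Then $24\beta\equiv m\pmod\ell$, and there is a form $g\in M_{\kappa+4}$ such that
\[
g|\gamma\equiv D^\nu(f|\gamma)\qquad\text{for all $\gamma\in\SL_2(\Z)$}.
\]
\end{proposition}

The second restricts $\ell$. To state it, put
\[
y_r:=12r(m-r)-m^2\qquad(r=0,1,2).
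\]
Let $\ep_r:=-1$ if $-y_r$ is a quadratic non-residue modulo $\ell$, and $\ep_r:=1$ otherwise.

\begin{proposition}\label{prop:three}
Suppose that $m\leq13$, that $\ell>m$, and that \eqref{eq:cong} holds. Then $\ell$ divides
\[
N:=\frac{m-1}2\,\ep_2y_2^2-(m-8)\,\ep_1y_1^2+\frac{m-15}2\,m^4.
\]
\end{proposition}

We prove these in turn.

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Since $f\not\equiv0$ and $\kappa<\ell-1$, we have $w(f)=\kappa$. Now $2(\kappa+i(\ell+1))-m\equiv2i-1\pmod\ell$, so Lemma~\ref{lem:D} gives
\begin{equation}\label{eq:rise}
w(D^if)=\kappa+i(\ell+1)\qquad\text{for }0\leq i\leq\tfrac{\ell+1}2.
\end{equation}
Put $t:=24\beta-m$. By \eqref{eq:Df} and Fermat's theorem, \eqref{eq:cong} says that
\[
f\equiv(D-t)^{\ell-1}f\equiv\sum_{i=0}^{\ell-1}t^{\ell-1-i}D^if.
\]
If $\ell\nmid t$, this becomes $\sum_{i=1}^{\ell-1}t^{-i}D^if\equiv0$. The terms of weight congruent to $\kappa+2$ modulo $\ell-1$ are those with $i=1$ and $i=(\ell+1)/2$. By Lemma~\ref{lem:standard} these two terms cancel, which contradicts \eqref{eq:rise}. Hence $\ell\mid t$ and $D^{\ell-1}f\equiv f$.

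In particular $D^\nu f\not\equiv0$. Since $\nu(\ell+1)=4+\frac{\ell+5}2(\ell-1)$, we have
\[
w(D^\nu f)=\kappa+4+s(\ell-1)\qquad\text{for some integer } s\leq\tfrac{\ell+5}2.
\]
Suppose that $s\geq1$. For $0\leq j<\ell-1-\nu=(\ell-5)/2$ we have
\[
2\bigl(w(D^\nu f)+j(\ell+1)\bigr)-m\equiv7-2s+2j\pmod\ell.
\]
The integer on the right is odd and has absolute value at most $\ell-2$, so it is not divisible by $\ell$. By Lemma~\ref{lem:D}, the filtration therefore rises at each step from $D^\nu f$ to $D^{\ell-1}f$. This is impossible, since $w(D^{\ell-1}f)=\kappa<w(D^\nu f)$.

Thus $s\leq0$, and $D^\nu f\equiv g$ for some $g\in M_{\kappa+4}$. The forms $f_\nu$ and $E_{\ell-1}^{(\ell+5)/2}g$ are congruent and have the same weight. Applying \eqref{eq:qexp} to their difference finishes the proof.
\end{proof}

For Proposition~\ref{prop:three} we need the beginning of the expansion of $f$ at zero. This amounts to the classical list of short vectors in the dual of $L$. Put $S:=\spmatrix0{-1}10$ and $e_r:=r(m-r)/2m$, so that
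\[
e_0=0,\qquad e_1=\frac{m-1}{2m},\qquad e_2=\frac{m-2}m<1.
\]

\begin{lemma}\label{lem:gap}
There is a unit $C\in\OO^\times$ such that
\[
f|S=C\left(1+2m\,q^{e_1}+m(m-1)\,q^{e_2}+\text{higher powers of $q$}\right).
\]
\end{lemma}

\begin{proof}
The lattice $L$ has determinant $m$, and its dual $L^*$ is the orthogonal projection of $\Z^m$ to the hyperplane spanned by $L$. By Poisson summation, $f|S=C\sum_{y\in L^*}q^{|y|^2/2}$, where $C=i^{-\kappa}m^{-1/2}$. This constant lies in $\OO$ by the $q$-expansion principle, and it is a unit because $C^2=\pm1/m$.

Each $y\in L^*$ is the projection of a unique $x\in\Z^m$ whose coordinate sum $r$ satisfies $|r|\leq\kappa$. Then
\[
\frac{|y|^2}2=\frac{|x|^2}2-\frac{r^2}{2m}=e_{|r|}+\frac{|x|^2-|r|}2.
\]
The last fraction is a non-negative integer, and for given $r$ it vanishes for exactly $\binom m{|r|}$ vectors $x$. The lemma follows, since $e_0<e_1<\dots<e_\kappa$ and $e_2<1$.
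\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
For integers $u$ and $v$ consider the operator
\[
\Lambda:=D^\nu-uE_4-v\,\partial_{\kappa+2}\partial_\kappa.
\]
Since $E_2$ and $E_4$ lie in $1+q\Z[\![q]\!]$, for every $e\in\frac1m\Z$ we have
\begin{equation}\label{eq:diag}
\Lambda q^e=P(24e-m)\,q^e+O(q^{e+1}),
\end{equation}
where $P(x):=x^\nu-u-vQ(x)$ and $Q(x):=(x+1)(x-3)$. Put $x_r:=24e_r-m=y_r/m$ and $\delta:=-24(m-2)(m-3)/m^2$. From $Q(x)-Q(x')=(x-x')(x+x'-2)$ we obtain
\begin{equation}\label{eq:Qdiff}
Q(x_1)-Q(x_0)=(m-1)\delta,\qquad Q(x_2)-Q(x_0)=2(m-8)\delta.
\end{equation}
As $\ell>m$, the number $(m-1)\delta$ is a unit modulo $\ell$. We may therefore choose $u$ and $v$ so that $P(x_0)\equiv P(x_1)\equiv0\pmod\ell$.

With $g$ as in Proposition~\ref{prop:low}, let
\[
h:=g-uE_4f-v\,\partial_{\kappa+2}\partial_\kappa f\in M_{\kappa+4}.
\]
Then $h|\gamma\equiv\Lambda(f|\gamma)$ for all $\gamma\in\SL_2(\Z)$. If $\gamma\in\Gamma_0(m)$ then $f|\gamma=\pm f$, and otherwise $f|\gamma=\pm(f|S)(z+j)$ for some integer $j$. So \eqref{eq:diag} and Lemma~\ref{lem:gap} show that
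\[
h|\gamma\equiv O(q)\quad\text{if $\gamma\in\Gamma_0(m)$},\qquad\qquad
h|\gamma\equiv O\bigl(q^{(m-2)/m}\bigr)\quad\text{otherwise}.
\]
Of the $m^2-1$ cosets of $\Gamma_1(m)$ in $\SL_2(\Z)$, exactly $m-1$ lie in $\Gamma_0(m)$. The product of the $h|\gamma$ over all cosets is thus a form of level one and weight $(m^2-1)(m+7)/2$ which vanishes modulo $\ell$ to order at least
\[
(m-1)+m(m-1)\cdot\frac{m-2}m=(m-1)^2.
\]
This exceeds one twelfth of the weight, because
\begin{equation}\label{eq:count}
24(m-1)>(m+1)(m+7)\qquad\text{for }5\leq m\leq13.
\end{equation}
By Sturm's bound the product is zero modulo $\ell$, and hence so is one of its factors. It follows from \eqref{eq:qexp} that $h|S\equiv0$.

The coefficient of $q^{e_2}$ in $h|S$ is congruent to $Cm(m-1)P(x_2)$, so $P(x_2)\equiv0\pmod\ell$ as well. By \eqref{eq:Qdiff} we now have
\[
x_1^\nu-x_0^\nu\equiv(m-1)v\delta,\qquad x_2^\nu-x_0^\nu\equiv2(m-8)v\delta\pmod\ell,
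\]
and eliminating $v\delta$ gives
\[
(m-1)x_2^\nu-2(m-8)x_1^\nu+(m-15)x_0^\nu\equiv0\pmod\ell.
\]
Multiply this by $(-m)^\nu/2$. By Euler's criterion, $(-mx_r)^\nu=(-y_r)^\nu\equiv\ep_ry_r^2\pmod\ell$; this is also true when $\ell\mid y_r$. Since $-y_0=m^2$, we have $\ep_0=1$, and the result is $N\equiv0\pmod\ell$.
\end{proof}

\begin{remark}
The inequality \eqref{eq:count} fails for primes $m\geq17$. For such $m$ one should turn to \cite{Chen}.
\end{remark}

\section{The case $m=5$}\label{sec:5}

In this section and the next two we assume that \eqref{eq:cong} holds with $\ell>m$. Proposition~\ref{prop:low} gives $24\beta\equiv m\pmod\ell$, so it suffices to show that $\ell\leq11$.

For $m=5$ we have $y_1=23$, $y_2=47$ and $N=4418\,\ep_2+1587\,\ep_1-3125$. The possible values are as follows.
\[
\begin{array}{r|ll}
&\ep_2=1&\ep_2=-1\\ \hline
\ep_1=1&\phantom{-}2880=2^6\cdot3^2\cdot5&-5956=-2^2\cdot1489\\
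\ep_1=-1&-294=-2\cdot3\cdot7^2&-9130=-2\cdot5\cdot11\cdot83
\end{array}
\]
The two primes greater than $11$ in the table occur with the wrong signs. For $\ell=83$ we have $-47\equiv6^2\pmod{83}$, so $\ep_2=1$. For $\ell=1489$, quadratic reciprocity gives $\ep_1=\left(\frac{\ell}{23}\right)=\left(\frac{17}{23}\right)=-1$. Hence $\ell\leq11$.

\section{The case $m=7$}\label{sec:7}

Now $y_1=23$, $y_2=71$ and $N=15123\,\ep_2+529\,\ep_1-9604$.
\[
\begin{array}{r|ll}
&\ep_2=1&\ep_2=-1\\ \hline
\ep_1=1&6048=2^5\cdot3^3\cdot7&-24198=-2\cdot3\cdot37\cdot109\\
\ep_1=-1&4990=2\cdot5\cdot499&-25256=-2^3\cdot7\cdot11\cdot41
\end{array}
\]
Again $\ep_1=\left(\frac\ell{23}\right)$ for the primes in the table. The primes $37$ and $109$ in the first row are congruent to the non-residues $14$ and $17$ modulo $23$. The primes $499$ and $41$ in the second row are congruent to $4^2$ and $8^2$ modulo $23$. Each of the four lies in the wrong row, so $\ell\leq11$.

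\section{The case $m=11$}\label{sec:11}

Here $y_1=-1$ and $y_2=95$. Thus $\ep_1=1$, and $N=45125\,\ep_2-29285$ equals
\[
15840=2^5\cdot3^2\cdot5\cdot11\quad\text{if $\ep_2=1$},\qquad
-74410=-2\cdot5\cdot7\cdot1063\quad\text{if $\ep_2=-1$}.
\]
The only candidate is $\ell=1063$, with $\ep_2=-1$. However, $-95\equiv2\cdot22^2\pmod{1063}$ and $1063\equiv7\pmod8$, so $\ep_2=1$ for this prime. There is therefore no congruence with $\ell>11$.

\section{The primes $\ell\leq m$}\label{sec:small}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The following values come from the definition, or from \eqref{eq:kolitsch} and a table of $p(n)$:
\begin{gather*}
\cpm(0)=1,\qquad \cpm(1)=m^2,\qquad c\phi_5(5)=7876,\qquad c\phi_7(2)=539,\\
c\phi_{11}(2)=3267,\qquad c\phi_{11}(3)=40898,\qquad c\phi_{11}(5)=2246486.
\end{gather*}
They exclude every $\beta$ when $\ell=2$ or $3$. When $(m,\ell)=(11,5)$ they leave only $\beta=4$, which satisfies $24\beta\equiv m\pmod\ell$. When $(m,\ell)=(7,5)$ or $(11,7)$, Proposition~\ref{prop:low} gives $24\beta\equiv m\pmod\ell$. When $\ell=m$, the identity \eqref{eq:kolitsch} gives $\cpm(n)\equiv p(n/m)\pmod m$, so \eqref{eq:cong} holds exactly when $\beta\neq0$.

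Conversely, suppose that $\ell\in\{5,7,11\}$, that $\ell\neq m$, and that $24n\equiv m\pmod\ell$. Each integral argument $x$ of $p$ in \eqref{eq:kolitsch} then satisfies $24x\equiv1\pmod\ell$, and Ramanujan's congruences give $\cpm(n)\equiv0\pmod\ell$.
\end{proof}

\end{document}
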